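# Multilevel B-spline preconditioners for kernel interpolation on arbitrary point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a multilevel preconditioner for the linear systems of kernel interpolation and Gaussian process regression, for kernels whose native space is a Sobolev space $H^s$, $s>d/2$. On each level it uses only a local selection of B-splines, determined by the data sites. We prove that the condition number of the preconditioned system is bounded independently of the number $N$ of sites, of their position, and of the noise variances, which may vanish. The setup takes $O(N\log N)$ operations and each application takes $O(N)$. The result extends to polyharmonic splines, and it gives the least $H^s$ norm of an interpolant, up to a constant factor, at the same cost. For Matérn kernels we obtain a solver that reaches any fixed accuracy in $O(N\log N)$ operations on every point set.

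## 1. Introduction

Scattered data interpolation and Gaussian process regression lead to dense linear systems with a kernel matrix. The most common kernels of finite smoothness are the Matérn and Wendland kernels and the polyharmonic splines, all associated with Sobolev spaces [24]. Their matrices become arbitrarily ill-conditioned when data sites approach each other, and measured sites often form clusters or lie along curves and surfaces.

Preconditioners for these systems have been studied since the work of Dyn, Levin and Rippa [10]. Approximate cardinal functions [2, 11] work well in practice, but the available estimates restrict the geometry. Stein, Chen and Anitescu [23] obtain bounded condition numbers for irregular sites on a line and for regular grids. The localized bases of [16] require quasi-uniform sites. Schäfer, Katzfuss and Owhadi [22] compute an $\varepsilon$-accurate inverse Cholesky factor for elliptic Green's functions in $O(N\log^{2d}(N/\varepsilon))$ operations, with constants that depend on the ratio of fill distance to separation distance. For non-uniform sites, Angleitner, Faustmann and Melenk [1] prove that hierarchical matrix approximations of the inverse exist, with bounds involving the separation distance. To our knowledge, for $d\ge2$ no preconditioner of near-linear cost has been proved to give a bounded condition number on all point sets.

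The same question arises in Whitney extension theory, because the inverse kernel matrix represents the least squared norm of an interpolant. Following the work of Fefferman and Klartag on $C^m$ [14], Fefferman, Israel and Luli [13] compute the least $W^{m,q}(\mathbb R^d)$ norm up to a constant factor, on arbitrary sites, in $O(N\log N)$ operations. They assume $q>d$, which excludes the Hilbert case $q=2$ in every dimension $d\ge2$.

In this paper we solve the Hilbert case for every dimension and every real $s>d/2$. Theorem 4.4 gives a preconditioner of linear cost that is spectrally equivalent to the inverse kernel matrix. Neither the constants nor the cost depend on the separation of the sites. Theorem 5.2 adds a fast matrix-vector product for Matérn kernels, and hence a complete solver.

Our starting point is the analysis of the BPX preconditioner [4] for hierarchical B-splines by Bracco, Cho, Giannelli and Vázquez [3]; see [12] for a related result in fractional Sobolev spaces. They keep on each level only the splines that meet the refined region. They then obtain bounds independent of the number of levels from differences of local projectors and a strengthened Cauchy–Schwarz (SCS) inequality. We follow this scheme, with the data sites in the role of the refined region.

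An additional step is needed, since a BPX sum evaluated at the sites approximates the kernel matrix and not its inverse. We attach a polynomial to each selected B-spline and eliminate these polynomials from fine to coarse, as if the B-splines formed a tree. They do not, but the refinement weights are convex, so Jensen's inequality controls the error of this step in one direction. The stable decomposition controls it in the other. Elimination on trees is the multiscale Kalman filter of [6], and Irving, Fieguth and Willsky [18] used overlapping trees followed by averaging to obtain smooth estimates. Multilevel partitions of unity with polynomial coefficients appear in [7]. Our contribution is a construction of this type that is spectrally equivalent to the inverse and has size $O(N)$ on every point set.

Operations are counted in exact real arithmetic, with unit cost for comparisons, exponentials, logarithms and integer parts. Integer parts serve only to locate dyadic levels and cells. We do not analyze rounding errors or report numerical tests, and we do not track the dependence of the constants on $d$ and $s$.

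Section 2 selects the B-splines. Section 3 defines the preconditioner and reduces its analysis to two properties. These are proved in Section 4, which ends with the main result. Section 5 contains the solver for Matérn kernels.

Throughout, $a\lesssim b$ means $a\le cb$ with $c$ depending only on $d$, $s$ and the constants in Assumption 3.1, and $a\simeq b$ means $a\lesssim b\lesssim a$. We write $\mathbb B(x,r)$ for a closed ball and $\|f\|_t^2=\int(1+|\xi|^2)^t|\hat f|^2\,d\xi$ for the norm of $H^t=H^t(\mathbb R^d)$, with the unitary Fourier transform.

## 2. Splines

We fix $s>d/2$ and a set $X\subset\mathbb R^d$ of $N$ distinct points, and put
$$p=\lfloor s\rfloor+1,\qquad \rho=(p+1)\sqrt d\ge2,\qquad h_k=2^{-k}.$$

### 2.1. Tensor-product B-splines

For $k\ge0$, let $\mathcal B^k$ be the tensor-product B-splines of degree $p$ with simple knots on the grid $h_k\mathbb Z^d$. They are continuous and non-negative, and they sum to one. Their supports have diameter $\rho h_k$, and their derivatives of order $j\le p$ are $\lesssim h_k^{-j}$.

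For $\ell<k$, every $\varphi\in\mathcal B^\ell$ has an expansion
$$\varphi=\sum_{\psi\in\mathcal B^k}w(\psi,\varphi)\,\psi,\qquad w(\psi,\varphi)\ge0,\qquad\sum_{\varphi\in\mathcal B^\ell}w(\psi,\varphi)=1.\tag{2.1}$$
In particular, $w(\psi,\varphi)>0$ and $\psi(x)>0$ imply $\varphi(x)>0$. For given $\psi$, the Oslo algorithm computes the nonzero weights in $O(1)$ operations, however large $k-\ell$ is [20].

### 2.2. Local selection of B-splines

We use the following result on geometric spanners [5, 21]. In $O(N\log N)$ operations one can build a graph on $X$ with $O(N)$ edges in which any two points $x,x'$ are joined by a path of length at most $2|x-x'|$. Let $\mathcal S$ be a minimum spanning tree of this graph.

Let $\Lambda\ge2\rho$ be a parameter. The preconditioner uses $\Lambda=2\rho$, and Section 5 uses a larger value. Hidden constants do not depend on $\Lambda$.

**Definition 2.1.** A *cluster of level* $k\ge0$ is the vertex set of a connected component of $\mathcal S$ after all edges longer than $\Lambda h_k$ are deleted. Its length $\operatorname{len}(C)$ is the total length of the edges of that component.

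Deleting the edges above a threshold leaves the same components in a graph and in its minimum spanning tree. Hence
$$x,x'\in X,\quad|x-x'|\le\Lambda h_k/2\quad\Longrightarrow\quad x,x'\text{ lie in the same cluster of level }k.\tag{2.2}$$

The partitions into clusters are nested, so there are at most $2N-1$ distinct clusters. Each cluster $C$ occurs on an interval of levels $\ell_-(C)\le k\le\ell_+(C)$, and $\ell_+(C)=\infty$ exactly for singletons. Define
$$m(C)=\max\big\{\ell_-(C),\ \sup\{k\in\mathbb Z:\operatorname{len}(C)\le h_k\}\big\}.$$
For a singleton, $m(C)=\infty$. Any other cluster has an edge longer than $\Lambda h_{\ell_+(C)+1}\ge h_{\ell_+(C)}$, so $m(C)\le\ell_+(C)$.

**Definition 2.2.** The *stages* of $C$ are the intervals of levels $[\ell_-(C),m(C)]$ and $[k,k]$ for $m(C)<k\le\ell_+(C)$. The *nodes* of a stage $[\ell,m]$ of $C$ are the B-splines in $\mathcal B^\ell$ that do not vanish identically on $C$.

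Thus the levels on which a cluster is smaller than the mesh size are merged into one stage. For a node $\nu$ we write $\varphi_\nu$ for the B-spline and $[\ell(\nu),m(\nu)]$ for its stage, and we choose a base point $x_\nu\in C$ with $\varphi_\nu(x_\nu)>0$. By (2.2), $\varphi_\nu$ vanishes on $X\setminus C$.

The set $\mathcal N$ of nodes splits into the set $\mathcal T$ of *terminal* nodes, which belong to singletons, and the set $\mathcal I$ of *inner* nodes. We also put
$$\mathcal N_k=\{\nu\in\mathcal N:\ell(\nu)\le k\le m(\nu)\}.$$

A node $\mu\in\mathcal I$ is a *parent* of $\nu$, and $\nu$ is a *child* of $\mu$, if $\ell(\nu)=m(\mu)+1$ and $w_{\nu\mu}:=w(\varphi_\nu,\varphi_\mu)>0$. The nodes with $\ell(\nu)=0$ receive a fictitious parent $\circ$, with $w_{\nu\circ}=1$. All other $w_{\nu\mu}$ are zero. Sums over $\mu$ without a stated range run over $\mathcal I\cup\{\circ\}$.

**Proposition 2.3.** *The nodes have the following properties.*

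(a) *For each $k$, the functions $\varphi_\nu$, $\nu\in\mathcal N_k$, sum to one on $X$. If $\nu\in\mathcal N_k$, $x\in X$ and $\varphi_\nu(x)>0$, then $|x-x_\nu|\le\rho h_k$.*

(b) *A ball of radius $h_k$ contains $x_\nu$ for $\lesssim1$ nodes $\nu\in\mathcal N_k$.*

(c) *Every node has $\lesssim1$ parents and children, and*
$$\sum_\mu w_{\nu\mu}=1\quad(\nu\in\mathcal N),\qquad\varphi_\mu=\sum_{\nu\in\mathcal N}w_{\nu\mu}\varphi_\nu\ \text{ on }X\quad(\mu\in\mathcal I).\tag{2.3}$$

(d) *We have $\#\mathcal N\lesssim\Lambda N$. The nodes, base points and weights can be computed in $\lesssim\Lambda N\log(\Lambda N)$ operations.*

*Proof.* For each $x\in X$, the stages of the clusters containing $x$ partition the levels $k\ge0$. We call them the stages of $x$.

(a) The nodes of $\mathcal N_k$ that are positive at $x$ belong to the stage $[\ell,m]$ of $x$ that contains $k$. They are all the functions of $\mathcal B^\ell$ that are positive at $x$, so their values sum to one. For $k=\ell(\nu)$, the distance bound follows from the diameter of the support. For $k>\ell(\nu)$, it follows from $\operatorname{diam}C\le\operatorname{len}(C)\le h_k$.

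(b) By (2.2), the sites in the ball lie in one cluster of level $k$. The nodes in question are therefore B-splines of a single level $\ell\le k$ whose supports meet the ball.

(c) Let $\ell(\nu)\ge1$, and let $[\ell,\ell(\nu)-1]$ be the preceding stage of $x_\nu$. Every parent of $\nu$ is positive at $x_\nu$, so it belongs to this stage. Conversely, every $\varphi\in\mathcal B^\ell$ with $w(\varphi_\nu,\varphi)>0$ is positive at $x_\nu$, so it is a parent. This bounds the number of parents, and (2.1) gives the first identity.

Now expand $\varphi_\mu$ in $\mathcal B^{m(\mu)+1}$, and consider a term that is positive at some $x\in X$. Then $x$ lies in the cluster of $\mu$, and the next stage of $x$ starts at level $m(\mu)+1$. Hence the term belongs to a child of $\mu$, which proves the second identity. By (a), the supports of the children meet $\mathbb B(x_\mu,\rho h_{m(\mu)})$, which bounds their number.

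(d) A closed path of length $2\operatorname{len}(C)$ visits all points of $C$. A stage $[\ell,m]$ of $C$ therefore has $\lesssim1+\operatorname{len}(C)/h_\ell$ nodes. Except in the first stage of each cluster, $\operatorname{len}(C)/h_\ell>1$. Summing over the edges $e$ of $\mathcal S$, we get
$$\#\mathcal N\lesssim N+\sum_{k\ge0}\ \sum_{C\text{ of level }k}\frac{\operatorname{len}(C)}{h_k}=N+\sum_e\ \sum_{k\ge0:\,|e|\le\Lambda h_k}\frac{|e|}{h_k}\le N+2\Lambda N.$$

Kruskal's algorithm gives $\mathcal S$ and the tree of clusters, together with $\ell_\pm$ and $\operatorname{len}$, in $O(N\log N)$ operations. The terminal nodes are found directly from the sites. The nodes of any other stage are the parents of the nodes of the stages that follow it. We generate them from fine to coarse, remove duplicates by sorting, and let each inherit the base point of a child. ∎

### 2.3. Local polynomial norms

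Let $\mathcal P$ be the space of polynomials of total degree less than $p$. For $P=\sum_\alpha P_\alpha(\cdot-x)^\alpha\in\mathcal P$ we define
$$\|P\|_{k,x}^2=\sum_\alpha h_k^{d+2|\alpha|-2s}P_\alpha^2\ \simeq\ h_k^{-2s}\|P\|^2_{L^2(\mathbb B(x,2\rho h_k))},\tag{2.4}$$
where the equivalence follows by scaling. For $\nu\in\mathcal I$ we expand at $x=x_\nu$ and define
$$\|P\|_\nu^2=\sum_\alpha\frac{P_\alpha^2}{\gamma_{\nu,\alpha}},\qquad\gamma_{\nu,\alpha}=\sum_{k=\ell(\nu)}^{m(\nu)}h_k^{2s-d-2|\alpha|}.$$
Each $\gamma_{\nu,\alpha}$ is a geometric sum, computable in $O(1)$ operations. Minimizing separately for each coefficient gives
$$\|P\|_\nu^2=\min\Big\{\sum_{k=\ell(\nu)}^{m(\nu)}\|D_k\|_{k,x_\nu}^2:\ D_k\in\mathcal P,\ \sum_kD_k=P\Big\},\tag{2.5}$$
and the minimizer is linear in $P$.

## 3. The multilevel preconditioner

### 3.1. Problem setting

**Assumption 3.1.** The kernel $\Phi$ is defined on $\Omega\times\Omega$, with $X\subseteq\Omega\subseteq\mathbb R^d$. Its reproducing kernel Hilbert space $\mathcal H$ consists of the restrictions to $\Omega$ of functions in $H^s$, and its norm is equivalent to the quotient norm.

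This holds for Matérn kernels and, with the appropriate $s$, for Wendland kernels [24]. The kernel need not be translation invariant.

Given $y\in\mathbb R^X$ and arbitrary numbers $\sigma_x\ge0$, we consider the system
$$Ac=y,\qquad A=K+\operatorname{diag}(\sigma_x^2),\qquad K=(\Phi(x,x'))_{x,x'\in X}.\tag{3.1}$$
Interpolation is the case $\sigma=0$.

Define $R:\mathcal H\times\mathbb R^X\to\mathbb R^X$ by $R(f,z)_x=f(x)+\sigma_xz_x$. This map is surjective and $A=RR^*$. Hence $y^\top A^{-1}y$ is the least squared norm of a preimage of $y$, and
$$y^\top A^{-1}y\simeq\min\big\{\|f\|_s^2+|z|^2:\ f\in H^s,\ f(x)+\sigma_xz_x=y_x\text{ for all }x\in X\big\}.\tag{3.2}$$

### 3.2. Elimination from fine to coarse

Put $\tau_x=\sigma_x^2+h_{\ell_-(\{x\})}^{2s-d}$. For given $y$, we define non-negative convex quadratic functions on $\mathcal P$, from fine to coarse:
$$\begin{aligned}
M_\nu(P)&=\varphi_\nu(x)\,(y_x-P(x))^2/\tau_x,&&\nu\in\mathcal T,\ x=x_\nu,\\
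G_\mu(P)&=\sum_{\nu\in\mathcal N}w_{\nu\mu}M_\nu(P),&&\mu\in\mathcal I\cup\{\circ\},\\
M_\mu(P)&=\min_{Q\in\mathcal P}\big(G_\mu(Q)+\|Q-P\|_\mu^2\big),&&\mu\in\mathcal I.
\end{aligned}\tag{3.3}$$
The preconditioner is the matrix of the quadratic form $T(y):=G_\circ(0)$. For any polynomials $Q_\mu$ with $Q_\circ=0$, the second line of (3.3) gives
$$T(y)+\sum_{\mu\in\mathcal I}G_\mu(Q_\mu)=\sum_{\nu\in\mathcal N}\sum_\mu w_{\nu\mu}M_\nu(Q_\mu).\tag{3.4}$$

To compute with (3.3), identify polynomials with their coefficient vectors in a fixed basis. Write $P(x)=e_x^\top P$ and $\|P\|_\mu^2=P^\top S_\mu P$. Up to constant terms, write
$$G_\mu(P)=P^\top U_\mu P-2b_\mu^\top P,\qquad M_\nu(P)=P^\top\hat U_\nu P-2\hat b_\nu^\top P.$$
For a terminal node with $x=x_\nu$,
$$\hat U_\nu=\varphi_\nu(x)\,e_xe_x^\top/\tau_x,\qquad\hat b_\nu=\varphi_\nu(x)\,y_xe_x/\tau_x.$$
For an inner node, with $H_\mu=(U_\mu+S_\mu)^{-1}$,
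$$U_\mu=\sum_\nu w_{\nu\mu}\hat U_\nu,\quad b_\mu=\sum_\nu w_{\nu\mu}\hat b_\nu,\quad\hat U_\mu=S_\mu-S_\mu H_\mu S_\mu,\quad\hat b_\mu=S_\mu H_\mu b_\mu.\tag{3.5}$$
The minimizer in (3.3) is $Q=H_\mu(b_\mu+S_\mu P)$. The matrices have bounded size and do not depend on $y$, so they are computed once.

**Definition 3.2.** The vector $By$ is obtained in three steps.

1. Compute the vectors $b_\mu$ and $\hat b_\nu$ from fine to coarse.
2. Set $P_\circ=0$. From coarse to fine, compute $\bar P_\nu=\sum_\mu w_{\nu\mu}P_\mu$ and, if $\nu\in\mathcal I$, $P_\nu=H_\nu(b_\nu+S_\nu\bar P_\nu)$.
3. Set $u_x=\sum_{\nu\in\mathcal T}\varphi_\nu(x)\bar P_\nu(x)$ and $(By)_x=(y_x-u_x)/\tau_x$.

**Lemma 3.3.** *The matrix $B$ is symmetric and $y^\top By=T(y)$. For $\Lambda=2\rho$, its setup takes $O(N\log N)$ operations, and its storage and application take $O(N)$.*

*Proof.* For inner nodes, $M_\mu(0)=G_\mu(0)-b_\mu^\top H_\mu b_\mu$. Taking all $Q_\mu=0$ in (3.4) gives
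$$T(y)=\sum_xy_x^2/\tau_x-\sum_{\mu\in\mathcal I}b_\mu^\top H_\mu b_\mu.$$
Let primes denote the quantities that belong to a second vector $y'$. By step 2 and (3.5),
$$\sum_{\mu\in\mathcal I}(b'_\mu)^\top H_\mu b_\mu=\sum_{\mu\in\mathcal I}\big((b'_\mu)^\top P_\mu-(\hat b'_\mu)^\top\bar P_\mu\big)=\sum_{\nu\in\mathcal T}(\hat b'_\nu)^\top\bar P_\nu=\sum_x\frac{y'_xu_x}{\tau_x}.$$
Thus $(y')^\top By$ is the symmetric bilinear form associated with $T$. The operation counts follow from Proposition 2.3(c) and (d). ∎

Two properties are enough to bound the spectrum of $BA$.

**(A1) Stable decomposition.** For every $f\in H^s$ there are $Q_\mu\in\mathcal P$, with $Q_\circ=0$, such that
$$\sum_{\nu\in\mathcal I}\sum_\mu w_{\nu\mu}\|Q_\nu-Q_\mu\|_\nu^2+\sum_{\nu\in\mathcal T}\sum_\mu w_{\nu\mu}\,h_{\ell(\nu)}^{d-2s}\,|f(x_\nu)-Q_\mu(x_\nu)|^2\lesssim\|f\|_s^2.$$

**(A2) Stable reconstruction.** For all $D_\nu\in\mathcal P$ ($\nu\in\mathcal I$) and $t_\nu\in\mathbb R$ ($\nu\in\mathcal T$) there is $f\in H^s$, depending linearly on them, such that
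$$f=\sum_{\nu\in\mathcal I}\varphi_\nu D_\nu+\sum_{\nu\in\mathcal T}\varphi_\nu t_\nu\ \text{ on }X,\qquad\|f\|_s^2\lesssim\sum_{\nu\in\mathcal I}\|D_\nu\|_\nu^2+\sum_{\nu\in\mathcal T}h_{\ell(\nu)}^{d-2s}t_\nu^2.$$

**Theorem 3.4.** *If (A1) and (A2) hold, then $y^\top By\simeq y^\top A^{-1}y$ for all $y\in\mathbb R^X$.*

*Proof.* For the upper bound, let $(f,z)$ be the minimizer in (3.2), and take $Q_\mu$ from (A1). For $\nu\in\mathcal I$,
$$M_\nu(Q_\mu)\le G_\nu(Q_\nu)+\|Q_\nu-Q_\mu\|_\nu^2.$$
For $\nu\in\mathcal T$ and $x=x_\nu$, the definition of $\tau_x$ gives
$$M_\nu(Q_\mu)\le2\varphi_\nu(x)z_x^2+2h_{\ell(\nu)}^{d-2s}|f(x)-Q_\mu(x)|^2.$$
Insert these bounds in (3.4). Since $\sum_\mu w_{\nu\mu}=1$, the terms $G_\nu(Q_\nu)$ cancel, and (A1) gives $T(y)\lesssim\|f\|_s^2+|z|^2$.

For the lower bound, take $Q_\mu=P_\mu$ from Definition 3.2 and put $D_\nu=P_\nu-\bar P_\nu$ for $\nu\in\mathcal I$. By Jensen's inequality, $\sum_\mu w_{\nu\mu}M_\nu(P_\mu)\ge M_\nu(\bar P_\nu)$. For inner nodes, $M_\nu(\bar P_\nu)=G_\nu(P_\nu)+\|D_\nu\|_\nu^2$. The terms $G_\nu(P_\nu)$ again cancel in (3.4), so
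$$T(y)\ge\sum_{\nu\in\mathcal I}\|D_\nu\|_\nu^2+\sum_{\nu\in\mathcal T}M_\nu(\bar P_\nu)\ge\sum_{\nu\in\mathcal I}\|D_\nu\|_\nu^2+\sum_x\tau_x(By)_x^2.\tag{3.6}$$
The last step is Jensen's inequality with the weights $\varphi_\nu(x)$ of the terminal nodes of $x$.

By (2.3), $\sum_{\mu\in\mathcal I}\varphi_\mu P_\mu=\sum_{\nu\in\mathcal N}\varphi_\nu\bar P_\nu$ on $X$. Therefore
$$\sum_{\nu\in\mathcal I}\varphi_\nu(x)D_\nu(x)=u_x\qquad\text{for all }x\in X.$$
Apply (A2) with these $D_\nu$ and with $t_\nu=h_{\ell(\nu)}^{2s-d}(By)_{x_\nu}$, and put $z_x=\sigma_x(By)_x$. Then
$$f(x)+\sigma_xz_x=u_x+\tau_x(By)_x=y_x.$$
Each site has at most $(p+1)^d$ terminal nodes, so (A2) and (3.6) give $\|f\|_s^2+|z|^2\lesssim T(y)$. We conclude with (3.2). ∎

## 4. Analysis of the preconditioner on arbitrary point sets

### 4.1. Stability of the decomposition

For $f\in H^s$, let $\Pi_{k,x}f$ be its orthogonal projection onto $\mathcal P$ in $L^2(\mathbb B(x,2\rho h_k))$, and let
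$$E_k(x)=h_k^{-s}\|f-\Pi_{k,x}f\|_{L^2(\mathbb B(x,2\rho h_k))}.$$
The next lemma is a discrete form of a classical estimate, see Dorronsoro [8].

**Lemma 4.1.** *We have $\sum_{k\ge0}\sum_{\nu\in\mathcal N_k}E_k(x_\nu)^2\lesssim\|f\|_s^2$.*

*Proof.* Define $f_k$ by restricting $\hat f$ to $|\xi|\le2^k$. Apply the Bramble–Hilbert lemma to $f_k$ on each ball. By Proposition 2.3(b) the balls have bounded overlap, so
$$\sum_{\nu\in\mathcal N_k}E_k(x_\nu)^2\lesssim h_k^{-2s}\int_{|\xi|>2^k}|\hat f|^2+h_k^{2p-2s}\int_{|\xi|\le2^k}|\xi|^{2p}|\hat f|^2.$$
Since $0<s<p$, for fixed $\xi$ both weights sum over $k$ to $\lesssim|\xi|^{2s}$. ∎

**Theorem 4.2.** *Property (A1) holds.*

*Proof.* If $|x-x'|\le\rho h_k$, then $\mathbb B(x,2\rho h_{k+1})\subseteq\mathbb B(x',2\rho h_k)$. Since $\Pi_{k+1,x}f-\Pi_{k,x'}f=\Pi_{k+1,x}(f-\Pi_{k,x'}f)$, we obtain from (2.4)
$$\|\Pi_{k+1,x}f-\Pi_{k,x'}f\|_{k+1,x}\lesssim E_k(x').\tag{4.1}$$

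Choose $Q_\mu=\Pi_{m(\mu),x_\mu}f$ for $\mu\in\mathcal I$. For a node $\nu$ with parent $\mu$, define
$$\Delta_{\ell(\nu)}=\Pi_{\ell(\nu),x_\nu}f-Q_\mu,\qquad\Delta_k=\Pi_{k,x_\nu}f-\Pi_{k-1,x_\nu}f\quad(\ell(\nu)<k\le m(\nu)),$$
and put $\theta_{\nu\mu}=\sum_{k=\ell(\nu)}^{m(\nu)}\|\Delta_k\|_{k,x_\nu}^2$.

If $\nu\in\mathcal I$, the $\Delta_k$ sum to $Q_\nu-Q_\mu$, and (2.5) gives $\|Q_\nu-Q_\mu\|_\nu^2\le\theta_{\nu\mu}$.

If $\nu\in\mathcal T$, the continuity of $f$ gives $(\Pi_{k,x_\nu}f)(x_\nu)\to f(x_\nu)$ as $k\to\infty$. By the Cauchy–Schwarz inequality and $s>d/2$,
$$|f(x_\nu)-Q_\mu(x_\nu)|\le\sum_{k\ge\ell(\nu)}h_k^{s-d/2}\|\Delta_k\|_{k,x_\nu}\lesssim h_{\ell(\nu)}^{s-d/2}\,\theta_{\nu\mu}^{1/2}.$$

It remains to bound $\sum_\nu\sum_\mu w_{\nu\mu}\theta_{\nu\mu}$. Its terms are of three kinds.

- For $k>\ell(\nu)$, (4.1) gives $\|\Delta_k\|_{k,x_\nu}\lesssim E_{k-1}(x_\nu)$, and $\nu\in\mathcal N_{k-1}$.
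- For $k=\ell(\nu)\ge1$, we have $\varphi_\mu(x_\nu)>0$, so $|x_\nu-x_\mu|\le\rho h_{m(\mu)}$ by Proposition 2.3(a). Then (4.1) gives $\|\Delta_k\|_{k,x_\nu}\lesssim E_{m(\mu)}(x_\mu)$. Each $\mu\in\mathcal I$ occurs here for $\lesssim1$ children.
- For $k=\ell(\nu)=0$, we have $\|\Delta_0\|_{0,x_\nu}\lesssim\|f\|_{L^2(\mathbb B(x_\nu,2\rho))}$, and these balls have bounded overlap.

Lemma 4.1 now bounds the sum by a multiple of $\|f\|_s^2$. ∎

### 4.2. Strengthened Cauchy–Schwarz inequality

For $\nu\in\mathcal N_k$, we call $g\in W^{p,\infty}(\mathbb R^d)$ a *$(\nu,k)$-atom*, in the spirit of [15], if
$$\operatorname{supp}g\subseteq\mathbb B(x_\nu,2\rho h_k),\qquad\|\partial^\alpha g\|_\infty\le h_k^{s-d/2-|\alpha|}\quad(|\alpha|\le p).$$
Fix a smooth function $\eta$ that equals one on $\mathbb B(0,\rho)$ and is supported in $\mathbb B(0,2\rho)$, and put
$$\varphi_{\nu,k}(x)=\varphi_\nu(x)\,\eta\big((x-x_\nu)/h_k\big).$$
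Proposition 2.3(a) and the inequality $\ell(\nu)\le k$ give
$$\varphi_{\nu,k}=\varphi_\nu\ \text{ on }X,\qquad\|\partial^\alpha\varphi_{\nu,k}\|_\infty\lesssim h_k^{-|\alpha|}\quad(|\alpha|\le p).\tag{4.2}$$

**Theorem 4.3.** *For any $(\nu,k)$-atoms $g_{\nu,k}$ and any finitely supported coefficients $a_{\nu,k}$,*
$$\Big\|\sum_{k\ge0}\sum_{\nu\in\mathcal N_k}a_{\nu,k}\,g_{\nu,k}\Big\|_s^2\lesssim\sum_{k\ge0}\sum_{\nu\in\mathcal N_k}a_{\nu,k}^2.\tag{4.3}$$
*Moreover, property (A2) holds.*

*Proof.* Let $g_k=\sum_\nu a_{\nu,k}g_{\nu,k}$ and $a_k=(\sum_\nu a_{\nu,k}^2)^{1/2}$. Bounded overlap gives $\|g_k\|_t\lesssim h_k^{s-t}a_k$ for $t=0$ and $t=p$. Hölder's inequality in the Fourier variable extends this to $0\le t\le p$. With $\delta=\min\{s,p-s\}>0$, we obtain the SCS inequality
$$|(g_j,g_k)_s|\le\|g_j\|_{s+\delta}\,\|g_k\|_{s-\delta}\lesssim2^{-\delta(k-j)}a_ja_k,\qquad j\le k.$$
The symmetric matrix $(2^{-\delta|k-j|})$ has bounded row sums, so (4.3) follows.

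For (A2), split $D_\nu=\sum_kD_{\nu,k}$ with the minimizer of (2.5), and set
$$f=\sum_{\nu\in\mathcal I}\ \sum_{k=\ell(\nu)}^{m(\nu)}\varphi_{\nu,k}D_{\nu,k}+\sum_{\nu\in\mathcal T}\varphi_{\nu,\ell(\nu)}\,t_\nu.\tag{4.4}$$
By (4.2), $f$ has the required values on $X$. By (2.4), (4.2) and the product rule, for $P\in\mathcal P$ the function $\varphi_{\nu,k}P$ is a $(\nu,k)$-atom times a number $\lesssim\|P\|_{k,x_\nu}$. The norm bound follows from (4.3) and (2.5). ∎

### 4.3. Final result and discussion

**Theorem 4.4.** *Let $s>d/2$, and let $\Phi$ satisfy Assumption 3.1. For every set $X\subseteq\Omega$ of $N$ points and all $\sigma_x\ge0$, the matrix $B$ built with $\Lambda=2\rho$ is symmetric positive definite, and*
$$1\lesssim\lambda_{\min}(BA)\le\lambda_{\max}(BA)\lesssim1.$$
*The setup takes $O(N\log N)$ operations, and each application takes $O(N)$. No constant depends on $N$, $X$ or $\sigma$.*

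*Proof.* Theorems 4.2 and 4.3 verify the hypotheses of Theorem 3.4. Symmetry and the operation counts are in Lemma 3.3. ∎

The first consequence is the Hilbert space counterpart of the norm computation in [13].

**Corollary 4.5.** *Let $\sigma=0$. For every $y\in\mathbb R^X$,*
$$y^\top By\simeq\min\{\|f\|_s^2:f|_X=y\}.$$
*After the setup, $O(N)$ operations give this number and the coefficients $D_\nu$, $t_\nu$ of an interpolant (4.4). This interpolant is linear in $y$, and its norm is minimal up to a constant factor.*

*Proof.* Combine (3.2) and Theorem 4.4 for the Matérn kernel, and use the function $f$ from the second half of the proof of Theorem 3.4. ∎

We turn to polyharmonic splines, which include the thin-plate spline $s=d=2$. Let $s>d/2$ be an integer. After rescaling, let $X\subseteq[0,1]^d$. Let $K_0$ be the kernel matrix of the radial fundamental solution of $(-\Delta)^s$. Let the columns of $V$ be the values on $X$ of a basis of the polynomials of degree less than $s$. As usual, we assume that these columns are independent. The spline coefficients are sought in $Z=\ker V^\top$.

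**Corollary 4.6.** *Let $B_0=B-BV(V^\top BV)^{-1}V^\top B$. All eigenvalues of $B_0(K_0+\operatorname{diag}(\sigma_x^2))$ on $Z$ are $\simeq1$, and $B_0$ has the same order of cost as $B$.*

*Proof.* By Duchon's theory [9, 24], for $c\in Z$ the number $(c^\top K_0c)^{1/2}$ is the supremum of $\sum_xc_xf(x)$ over all continuous $f$ with
$$|f|_s^2:=\sum_{|\alpha|=s}\frac{s!}{\alpha!}\|\partial^\alpha f\|_0^2\le1.$$
We have $|f|_s\le\|f\|_s$. Conversely, the Bramble–Hilbert lemma and Sobolev extension give $g\in H^s$ with $\|g\|_s\lesssim|f|_s$ such that $f-g$ is a polynomial of degree less than $s$ on the cube. Hence $c^\top K_0c\simeq c^\top Kc$ on $Z$, where $K$ is the Matérn matrix.

By Theorem 4.4, the forms of $K_0+\operatorname{diag}(\sigma_x^2)$ and $B^{-1}$ are therefore equivalent on $Z$. Finally, $B_0y\in Z$ and $c^\top B^{-1}B_0y=c^\top y$ for all $c\in Z$. So the eigenvalues in question are the generalized eigenvalues of these two forms. The cost follows because $V$ has $O(1)$ columns. ∎

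**Remark 4.7.** For a Matérn kernel, changing the correlation length, even anisotropically, amounts to applying a linear map to $X$. Changing the variance amounts to rescaling $\sigma$. If $B$ is built after these rescalings, the condition number bound is uniform in both parameters.

**Remark 4.8.** If $s-d/2$ is an integer, then $\gamma_{\nu,\alpha}$ for $|\alpha|=s-d/2$ equals the number of levels in the stage. This is how a single stage accounts for the logarithm in kernels such as $r^2\log r$.

## 5. A fast solver for Matérn kernels

Theorem 4.4 bounds the number of conjugate gradient iterations, but each iteration needs a product with $K$. If this product is approximated entrywise, the required tolerance depends on the smallest eigenvalue of $A$, and hence on the separation of the sites. We give a variant of multipole summation [17] whose error is relative to the quadratic form of $K$. It combines a splitting into Gaussians, as in [19], with the nodes of Section 2.

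The Matérn kernel, which reproduces $H^s$, is $\Phi(x-x')$ with
$$\Phi(z)=\frac{(4\pi)^{-d/2}}{\Gamma(s)}\int_0^\infty t^{s-d/2-1}\exp\Big(-t-\frac{z\cdot z}{4t}\Big)\,dt.$$
Write $\Phi=\sum_{k\ge0}\Phi_k$, where $\Phi_0$ is the part of the integral over $[1,\infty)$ and $\Phi_k$, $k\ge1$, is the part over $[h_k^2,4h_k^2]$.

Fix an integer $n\ge\rho$, and put $J=60n^2$. Define $\tilde\Phi_k$ from $\Phi_k$ by discarding $t>n$ and replacing $\exp$ by its Taylor polynomial of degree $J$. Then $\tilde\Phi_k$ is an even polynomial of degree at most $2J$. Using the nodes built with $\Lambda=2n$, define the symmetric matrix
$$\tilde K_{xx'}=\sum_{k\ge0}\ \sum_{\substack{\nu,\nu'\in\mathcal N_k\\|x_\nu-x_{\nu'}|\le nh_k}}\varphi_\nu(x)\,\varphi_{\nu'}(x')\,\tilde\Phi_k(x-x').\tag{5.1}$$

**Lemma 5.1.** *For all $v\in\mathbb R^X$,*
$$|v^\top(K-\tilde K)v|\lesssim e^{-n/4}\,v^\top Kv.$$
*After $\lesssim nN\log(nN)$ operations of setup, a product with $\tilde K$ takes $\lesssim n^{5d+1}N$ operations.*

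*Proof.* *Bounds for the pieces.* Let $z\in\mathbb C^d$ with $|\operatorname{Im}z|\le h_k$. For $t\ge h_k^2$ we have $|e^{-z\cdot z/(4t)}|\le e^{1/4}e^{-|\operatorname{Re}z|^2/(4t)}$. For $k\ge1$ we use $t\le4h_k^2$, and for $k=0$ we use $t/2+r^2/(4t)\ge r/2$. In both cases
$$|\Phi_k(z)|\lesssim h_k^{2s-d}\,e^{-|\operatorname{Re}z|/(2h_k)}.\tag{5.2}$$

Suppose in addition that $|z|\le6nh_k$. For $h_k^2\le t\le n$, the argument of the exponential has modulus at most $10n^2$. The Taylor remainder is thus at most $\sum_{j>J}(10en^2/j)^j\le2^{-J}$. The range $t>n$ occurs only for $k=0$ and contributes $\lesssim e^{-n/2}$. Hence
$$|\Phi_k(z)-\tilde\Phi_k(z)|\lesssim h_k^{2s-d}\,e^{-n/2}.\tag{5.3}$$

*The error.* For $\nu,\nu'\in\mathcal N_k$, put $r=|x_\nu-x_{\nu'}|/h_k$. Let $F_{k\nu\nu'}=\Phi_k-\tilde\Phi_k$ if $r\le n$, and $F_{k\nu\nu'}=\Phi_k$ otherwise. By Proposition 2.3(a) and (4.2),
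$$(K-\tilde K)_{xx'}=\sum_{k\ge0}\ \sum_{\nu,\nu'\in\mathcal N_k}\varphi_{\nu,k}(x)\,\varphi_{\nu',k}(x')\,F_{k\nu\nu'}(x-x').\tag{5.4}$$
Let $x\in\mathbb B(x_\nu,2\rho h_k)$ and $x'\in\mathbb B(x_{\nu'},2\rho h_k)$. If $r\le n$, then $|x-x'|\le5nh_k$. Cauchy's estimates, applied to (5.3) for $r\le n$ and to (5.2) for $r>n$, give
$$|\partial^\alpha F_{k\nu\nu'}(x-x')|\lesssim e^{-n/4}e^{-r/4}\,h_k^{2s-d-|\alpha|},\qquad|\alpha|\le2p.\tag{5.5}$$

Let $\lambda(g)=\sum_xv_xg(x)$, and let $\beta_{\nu,k}$ be the supremum of $\lambda(g)$ over all $(\nu,k)$-atoms. The reproducing property gives $|\lambda(g)|\le(v^\top Kv)^{1/2}\|g\|_s$. Choose atoms with $\lambda(g_{\nu,k})\ge\beta_{\nu,k}/2$, and apply this bound and (4.3) to finite sums $\sum\beta_{\nu,k}g_{\nu,k}$. We obtain
$$\sum_{k\ge0}\sum_{\nu\in\mathcal N_k}\beta_{\nu,k}^2\lesssim v^\top Kv.\tag{5.6}$$

The contribution of one term of (5.4) to $v^\top(K-\tilde K)v$ is $\lambda(\varphi_{\nu,k}\psi)$, where
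$$\psi(x)=\lambda\big(\varphi_{\nu',k}\,F_{k\nu\nu'}(x-\cdot)\big).$$
By (4.2) and (5.5), each derivative of $\psi$ of order at most $p$ is the value of $\lambda$ at a multiple of a $(\nu',k)$-atom. On $\mathbb B(x_\nu,2\rho h_k)$ this gives
$$|\partial^\alpha\psi|\lesssim e^{-n/4}e^{-r/4}\,\beta_{\nu',k}\,h_k^{s-d/2-|\alpha|},\qquad|\alpha|\le p.$$
So $\varphi_{\nu,k}\psi$ is a multiple of a $(\nu,k)$-atom, and
$$|\lambda(\varphi_{\nu,k}\psi)|\lesssim e^{-n/4}e^{-r/4}\,\beta_{\nu,k}\,\beta_{\nu',k}.$$
By Proposition 2.3(b), the symmetric matrix $(e^{-r/4})_{\nu,\nu'\in\mathcal N_k}$ has bounded row sums. Summing over $\nu$, $\nu'$ and $k$ and using (5.6) proves the error bound.

*The cost.* By (2.2), two nodes paired in (5.1) belong to the same stage of the same cluster. If that stage has more than one level, all its pairs occur on all its levels, because $\operatorname{diam}C\le h_k$ there. We can therefore sum over the levels of each stage first.

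For a singleton, this sum contributes only the diagonal entry $\sum_k\tilde\Phi_k(0)$. For any other stage it gives one polynomial $\sum_k\tilde\Phi_k$ of degree at most $J$ in $z\cdot z$. In both cases the coefficients are combinations of integrals of powers of $t$ over a single interval, and they cost $O(J^2)$ operations.

There are $\lesssim nN$ nodes, each paired with $\lesssim n^d$ others. The neighboring nodes are located in the setup by sorting the base points of each stage into cells of side $nh_{\ell(\nu)}$. The contribution of the inner nodes to $\tilde Kv$ is computed in three steps.

1. Compute the moments $\sum_xv_x\varphi_\nu(x)x^\alpha$, $|\alpha|\le2J$, from fine to coarse by (2.3). There are $\lesssim n^{2d}$ moments per node.
2. For each pair $(\nu,\nu')$, turn the moments of $\nu'$ into the polynomial $\sum_{x'}v_{x'}\varphi_{\nu'}(x')\sum_k\tilde\Phi_k(\cdot-x')$, and add it to a polynomial $Y_\nu$. This takes $\lesssim n^{4d}$ operations per pair.
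3. From coarse to fine, add $w_{\nu\mu}Y_\mu$ to $Y_\nu$ for each parent $\mu\in\mathcal I$ of $\nu$. By (2.3), the result at $x$ is $\sum_{\nu\in\mathcal T}\varphi_\nu(x)Y_\nu(x)$.

The total is $\lesssim n^{5d+1}N$ operations. ∎

**Theorem 5.2.** *Let $\Phi$ be the Matérn kernel with $s>d/2$. For every set $X\subset\mathbb R^d$ of $N\ge2$ points, all $\sigma_x\ge0$ and every $0<\varepsilon\le1/2$, one can compute an approximation $\tilde c$ to the solution $c$ of (3.1) with*
$$(c-\tilde c)^\top A(c-\tilde c)\le\varepsilon^2\,c^\top Ac$$
*in $\lesssim N\log N\,\log(1/\varepsilon)+N\log^{5d+2}(1/\varepsilon)$ operations. The constant depends only on $d$ and $s$.*

*Proof.* Let $\tilde A=\tilde K+\operatorname{diag}(\sigma_x^2)$ and $\|v\|_A^2=v^\top Av$. By Lemma 5.1, some $n\simeq\log(1/\varepsilon)$ gives $|v^\top(A-\tilde A)v|\le(\varepsilon/4)\|v\|_A^2$ for all $v$. A Neumann series then gives $\|c-\tilde A^{-1}y\|_A\le(\varepsilon/2)\|c\|_A$.

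By Theorem 4.4, $B\tilde A$ has a bounded condition number. Starting from zero, the conjugate gradient method for $\tilde A$, preconditioned with $B$, approximates $\tilde A^{-1}y$ within $(\varepsilon/2)\|c\|_A$ after $\lesssim\log(1/\varepsilon)$ iterations. The operation count follows from Lemmas 3.3 and 5.1. ∎

**Remark 5.3.** The exponent $5d+2$ has not been optimized. For quasi-uniform sites and $\varepsilon$ polynomially small in $N$, the bound of [22] has fewer logarithms for the kernels it covers. The gain in Theorem 5.2 is that it holds on every point set, for every real $s>d/2$, and that only one factor $\log N$ appears at fixed accuracy.
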